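\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\vv}{{\bf v}}
\newcommand{\ww}{{\bf w}}
\newcommand{\nn}{{\bf n}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\begin{center}
{\large\bf ON THE TWO-FIFTEENTHS LAW\\ IN UNFORCED HELICAL FLOWS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Chkhetiani's relation between the mirror-odd triple correlation of the velocity
and the dissipation of helicity is examined without forcing and without assuming
that small scales are stationary. Homogeneous isotropic solutions of the
Navier--Stokes equations, with data independent of viscosity, are constructed in
which the two sides of the relation have arbitrary prescribed limits in the whole
range $\sqrt\nu\ll r\ll1$. The law can therefore hold with nonzero helicity flux
and vanishing energy dissipation, and it can also fail. The spectrum $k^{-2}$ is
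the exact boundary beyond which its time-averaged form follows from the
equations. An explicit periodic Euler flow, H\"older continuous with every
exponent below $1/2$, is found which has any prescribed generalized helicity and
obeys the law at every instant. Such prescription was previously known only below
Onsager's exponent $1/3$.
\end{abstract}

Helicity is the second quadratic invariant of an ideal incompressible fluid
\cite{Moffatt}, and like energy it can be transferred along the spectrum. In
\cite{Brissaud} two regimes were proposed: a joint cascade with
$E(k)\sim k^{-5/3}$, and a cascade of helicity alone with $E(k)\sim k^{-7/3}$.
The exact relation for this transfer was found by Chkhetiani \cite{Chk}, and
independently in \cite{LPP}. Let $\ww={\rm curl}\,\vv$, $\vv_1=\vv({\bf x})$,
$\vv_2=\vv({\bf x}+r\nn)$, and
\[
S(r)=\tfrac12\av{(\vv_1\cdot\nn)\;\nn\cdot(\vv_1\times\vv_2)},\qquad
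\bar\eta=2\nu\av{\partial_j\vv\cdot\partial_j\ww}.
\]
Brackets denote the average over the ensemble, or over the period cell, and over
unit vectors $\nn$. For an isotropic (rotation-invariant) field, $S$ is the
coefficient of the mirror-odd part of the tensor $\av{v_{1i}v_{1k}v_{2l}}$. The
relation states that in the inertial interval
\begin{equation}\label{law}
S(r)=\frac{\bar\eta}{60}\,r^2 .
\end{equation}
Written for $4S$ and $\bar\eta/2$, it has the familiar coefficient $2/15$.

The derivation for freely decaying flow \cite{Chk,Kurien} contains one
uncontrolled step: the time derivative of the helicity held in scales below $r$
is dropped. Simulations support (\ref{law}) in forced flow, but the decaying runs
of the same study did not reach a high enough Reynolds number \cite{KTM}. In
\cite{YWC,BT} third-order correlations were related to the helicity defect of a
weak Euler solution under regularity assumptions; this leaves open whether the
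defect can be nonzero. In \cite{CCFS} it was shown that the helicity flux
vanishes when the velocity has more than $2/3$ of a derivative in $L^3$. A
critical field with nonzero flux was also given there, but it is not a solution.

The closest existence result is due to Giri, Kwon and Novack \cite{GKN}. They
defined a generalized helicity of rough fields, and by convex integration
obtained Euler solutions with prescribed energy and generalized helicity. These
lie in $H^\beta\cap L^{1/(1-2\beta)}$, $\beta<1/2$, which gives just under $1/3$
of a derivative in $L^3$.

Two questions thus arise. Do the unforced equations have solutions that obey
(\ref{law}) with $\bar\eta\ne0$? Must every homogeneous isotropic solution obey
it? We first record a simple sufficient condition (Theorem 1). The main results
are Theorem 2, which answers the first question positively and the second
negatively and shows that the condition is sharp, and Theorem 3, which raises
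the regularity of \cite{GKN} to $1/2$ in the H\"older scale, where energy is
necessarily conserved. Theorem 4 treats the exponents between $1/2$ and $2/3$.

\medskip
We begin with an integrated form of the K\'arm\'an--Howarth type equation of
\cite{Chk}. For a kernel $K$ put $K_r({\bf y})=r^{-3}K({\bf y}/r)$ and
\[
H_r[K]=\av{\vv\cdot(K_r*\ww)} .
\]
Only the even part of $K$ contributes, since curl is a symmetric operator. We
write simply $H_r$ for the kernel
\[
K^0({\bf y})=\frac{15}{8\pi}(1-|{\bf y}|^2)_+,\qquad
\hat K^0(\xi)=15\,\frac{(3-\xi^2)\sin\xi-3\xi\cos\xi}{\xi^5}.
\]
Here $\hat K^0=1+O(\xi^2)$ at zero, and $\hat K^0$ and its derivative are
$O(\xi^{-3})$ at infinity. Further,
\[
\partial_j\partial_kK^0_r=\frac{15}{4\pi r^5}
\left[\,r\,n_jn_k\,\delta(|{\bf y}|-r)-\delta_{jk}{\bf 1}_{|{\bf y}|<r}\right].
\]
Let the velocity and pressure be smooth and homogeneous, with finite moments of
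all derivatives. The pressure does not contribute to $dH_r/dt$. The nonlinear
term gives $2\varepsilon_{ijl}\av{v_iv_k\,\partial_j\partial_kK^0_r*v_l}$, in
which the part with $\delta_{jk}$ vanishes by antisymmetry. The surface part
equals $-60S/r^2$. Hence, with no use of isotropy,
\begin{equation}\label{kh}
\frac{dH_r}{dt}=-\Pi(r,t)+2\nu\av{\Delta\vv\cdot K^0_r*\ww},\qquad
\Pi=\frac{60\,S}{r^2}.
\end{equation}
For a continuous periodic weak Euler solution, (\ref{kh}) holds with $\nu=0$ at
every $t$. Indeed, the Fourier series of $H_r$ can be differentiated termwise,
because $k^2\hat K^0(rk)$ is bounded and $\vv$, $\vv\otimes\vv$ are continuous in
time with values in $L^2$.

For the smooth solution we subtract (\ref{kh}) from the balance
$dH/dt=-\bar\eta$, where $H=\av{\vv\cdot\ww}$:
\[
\int_{t_1}^{t_2}(\Pi-\bar\eta)\,dt=\big[H-H_r\big]_{t_1}^{t_2}
+2\nu\int_{t_1}^{t_2}\av{\Delta\vv\cdot K^0_r*\ww}dt .
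\]
Suppose that $\av{|\vv_2-\vv_1|^2}\le Mr^{2s}$ for all $r$, with $1/2<s\le1$.
A dyadic shell at wavenumber $k$ then holds energy at most $CMk^{-2s}$, and its
helicity spectrum has total variation at most $CMk^{1-2s}$. Summing over shells,
\[
|H-H_r|\le CM\sum k^{1-2s}\min(r^2k^2,1)\le CMr^{2s-1},
\]
\[
\left|\av{\Delta\vv\cdot K^0_r*\ww}\right|
\le CM\sum k^{3-2s}(1+rk)^{-3}\le CMr^{2s-3}.
\]
This argument, which is of the kind used for the $4/5$ law \cite{BCPW}, gives the
following.

\begin{theorem}
If a smooth homogeneous solution satisfies $\av{|\vv_2-\vv_1|^2}\le Mr^{2s}$ on
$[t_1,t_2]$, with $1/2<s\le1$, then
\[
\left|\int_{t_1}^{t_2}\left(\frac{60\,S(r,t)}{r^2}-\bar\eta(t)\right)dt\right|
\le C_sM\,r^{2s-1}\left(1+\frac{\nu(t_2-t_1)}{r^2}\right).
\]
\end{theorem}

The hypothesis covers spectra steeper than $k^{-2}$. At $k^{-2}$ every octave can
hold helicity of order one and of either sign, and we shall now use this freedom.

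All our constructions use the classical flows independent of $x_3$,
\[
\vv=(\partial_2\psi,-\partial_1\psi,\theta),\qquad \zeta=-\Delta\psi .
\]
With $J(f,g)=\partial_1f\,\partial_2g-\partial_2f\,\partial_1g$, the equations of
motion and the filtered helicity (for even $K$) are
\begin{equation}\label{2d}
\partial_t\zeta=J(\psi,\zeta)+\nu\Delta\zeta,\quad
\partial_t\theta=J(\psi,\theta)+\nu\Delta\theta,\quad
H_r[K]=2\av{\theta\,K_r*\zeta}.
\end{equation}
If $\theta$ is proportional to $\zeta$, helicity is proportional to the planar
enstrophy (compare \cite{LBB}).

An eddy with wavenumber $\lambda$ and velocity $\lambda^{-1/2}$ turns over
$\lambda^{1/2}$ times in unit time, so its evolution is in general hard to
control. We avoid this by making the eddy thin, in the hydrostatic scaling, where
analytic norms give bounds uniform in the aspect ratio (compare \cite{PZZ}). Put
$X=\delta\lambda x_1$, $Y=\lambda x_2$, with $0<\delta\le1$, and
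\begin{equation}\label{scal}
\psi=\frac{c}{\delta\lambda^2}\Psi(X,Y,t),\qquad
\zeta=\frac c\delta Z(X,Y,t),\qquad \theta=bZ(X,Y,t),
\end{equation}
where $Z$ and $\Psi$ are $2\pi$-periodic. Both equations in (\ref{2d}) reduce to
\begin{equation}\label{Z}
\partial_tZ=cJ(\Psi,Z)+\mu(\delta^2\partial_X^2+\partial_Y^2)Z,\qquad
\mu=\nu\lambda^2 .
\end{equation}
The Fourier coefficients are related by $\Psi_m=Z_m/|m|_\delta^2$, where
$|m|_\delta^2=\delta^2m_1^2+m_2^2$. As initial value we take one triad,
\[
Z(0)=Z^{(1)}+Z^{(2)}+Z^{(3)}=\sin q_1Y+\cos X\sin q_2Y+\sin X\sin q_3Y,
\]
with $(q_1,q_2,q_3)=(1,q,q+1)$ and an integer $q\ge2$. Equation (\ref{Z})
preserves oddness in $Y$. So only modes with $m_2\ne0$ occur, and for them
$|m|_\delta\ge1$.

Fix $T>0$ and put
\[
{\cal A}_j(t)=\sum_m|m|^je^{\mu t+(2-t/T)|m|}|Z_m(t)| .
\]
The coefficient of $Z_kZ_l$ in $J(\Psi,Z)_{k+l}$ has modulus
$|k_1l_2-k_2l_1|/|k|_\delta^2\le|k||l|$. Using $|k+l|\le|k|+|l|$ and
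$\mu|m|_\delta^2\ge\mu$, we find for each Galerkin truncation
\[
\frac{d{\cal A}_1}{dt}\le\left(2|c|{\cal A}_1-\frac1T\right){\cal A}_2 .
\]
Thus ${\cal A}_1$ does not grow if $|c|\le c_0=1/(4T{\cal A}_1(0))$. Passing to
the limit, we obtain the smooth solution on $[0,T]$, and
\begin{equation}\label{an}
\sum_me^{|m|}|Z_m(t)|\le Ce^{-\mu t}.
\end{equation}
Here and in the next estimates the constants do not depend on $\mu$, $\delta$ or
$c$.

The transfer into the mode $m$ is
$\tau_m=2\,{\rm Re}\,[Z_m^*J(\Psi,Z)_m]$. It satisfies
\begin{equation}\label{tau}
\frac d{dt}|Z_m|^2=c\tau_m-2\mu|m|_\delta^2|Z_m|^2,\qquad\sum_m\tau_m=0 .
\end{equation}
Let $Z^{\rm lin}$ and $\tau^{\rm lin}$ correspond to $c=0$. Duhamel's formula and
(\ref{an}) give $\sum|m|^j|Z_m-Z_m^{\rm lin}|\le C_j|c|e^{-\mu t}$ for every $j$.
Since $\tau$ is cubic in $Z$,
\begin{equation}\label{tb}
\sum_m|m|^2|\tau_m|\le Ce^{-3\mu t},\qquad
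\sum_m|m|^2|\tau_m-\tau_m^{\rm lin}|\le C|c|e^{-3\mu t}.
\end{equation}
The transfer $\tau^{\rm lin}$ is explicit. Each $Z^{(j)}$ is an eigenfunction of
the diffusion operator, the form $\av{fJ(g,h)}$ is totally antisymmetric, and
$\av{Z^{(3)}J(Z^{(1)},Z^{(2)})}=1/8$. Hence $\tau^{\rm lin}$ is supported on the
modes of the triad, and as $\delta\to0$ its sum over the modes of $Z^{(j)}$ tends
to $a_je^{-\mu\sigma t}$, where
\begin{equation}\label{a}
(a_1,a_2,a_3)=\tfrac14\left(q_2^{-2}-q_3^{-2},\;q_3^{-2}-q_1^{-2},\;
q_1^{-2}-q_2^{-2}\right),\qquad\sigma=q_1^2+q_2^2+q_3^2 .
\end{equation}

We now form the ensemble. Choose $\lambda>\lambda_0$ at random with density
$p(\lambda)=\ln\lambda_0/(\lambda\ln^2\lambda)$, and set
\begin{equation}\label{par}
\delta=\frac1{\lambda^{1/2}\ln\lambda},\qquad c=\pm\frac1{\ln\lambda},\qquad
b=\frac{A\,\delta}{2\lambda\,p(\lambda)\,c^2}.
\end{equation}
The two signs are equally probable, $A$ is any real number, and $\lambda_0\ge3$
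is so large that $|c|\le c_0$. Apply a translation distributed uniformly over the
period cell, and then a uniformly distributed rotation. The resulting field is
homogeneous and isotropic, and its initial value does not depend on $\nu$. By
(\ref{scal}) and (\ref{an}), every realization satisfies
\begin{equation}\label{size}
|\nabla^j\vv|\le C_j\lambda^{j-1/2}\ln^3\!\lambda\;e^{-\nu\lambda^2t},
\qquad j=0,1,\dots
\end{equation}
So all averages converge absolutely for $\nu t>0$, and
$|\vv_2-\vv_1|\le Cr^{1/2}|\ln r|^3$ for $r<1/2$. The energy dissipated on
$[0,T]$ is at most
$C\int p(\lambda)\lambda^{-1}\ln^6\!\lambda\,\min(\nu\lambda^2,1)\,d\lambda$,
which tends to zero with $\nu$.

For one realization,
$H_r=(2bc/\delta)\sum\hat K^0(r\lambda|m|_\delta)|Z_m|^2$. Let $\bar\tau_m$ be
the mean of $\tau_m$ over the two signs of $c$. From (\ref{kh}), (\ref{tau}) and
(\ref{par}), with $\rho=r\lambda$, we get
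\[
\Pi(r,t)=-A\int_{r\lambda_0}^\infty\sum_m\hat K^0(\rho|m|_\delta)\,
\bar\tau_m(t)\,\frac{d\rho}\rho .
\]
By (\ref{tb}) and $\sum\bar\tau_m=0$, the sum is at most
$C\min(\rho^2,\rho^{-3})$. Let $r\to0$ and $\nu/r^2\to0$. At fixed $\rho$ we then
have $c,\delta,\mu\to0$, and the sum tends to $\sum_ja_j\hat K^0(\rho q_j)$
uniformly in $t$. We apply dominated convergence and Frullani's formula
\begin{equation}\label{fr}
\int_0^\infty[f(\rho q)-f(\rho)]\,\frac{d\rho}\rho=-f(0)\ln q
\qquad (f(\infty)=0).
\end{equation}
Since $\sum a_j=0$, the result is
\begin{equation}\label{F}
\Pi(r,t)\to AF_q,\qquad F_q=\sum_ja_j\ln q_j .
\end{equation}
Such a logarithmic sum over similar triads is familiar from Kraichnan's
calculation of the enstrophy flux \cite{Kraichnan}.

The dissipation in one realization is
$(4\mu bc/\delta)\sum|m|_\delta^2|Z_m|^2$. We integrate (\ref{tau}) in time. The
term with $|Z_m(0)|^2$ cancels between the two signs of $c$. With $u=\mu t$ as
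the variable in place of $\lambda$, what remains is
\[
\bar\eta(t)=A\int_{\nu\lambda_0^2t}^\infty du\int_0^1d\vartheta\,
\sum_m|m|_\delta^2\,e^{-2u|m|_\delta^2(1-\vartheta)}\,\bar\tau_m(\vartheta t).
\]
By (\ref{tb}) the sum is at most $Ce^{-2u}$. At fixed $u$ we have
$\lambda^2\ge u/(\nu T)\to\infty$ as $\nu\to0$, so the sum tends to
$\sum_ja_jq_j^2\exp[-u(\sigma\vartheta+2q_j^2(1-\vartheta))]$. Therefore,
uniformly in $0<t\le T$,
\begin{equation}\label{D}
\bar\eta(t)\to AD_q,\qquad D_q=\frac12\sum_ja_j\frac{\ln y_j}{y_j-1},\qquad
y_j=\frac\sigma{2q_j^2}.
\end{equation}

The ratio of (\ref{D}) to (\ref{F}) depends on the shape of the triad. For large
$q$ we have $4(a_1,a_2,a_3)=(0,-1,1)+O(q^{-2})$ and
$y_{2,3}=1\pm q^{-1}+O(q^{-2})$. Hence $F_q\sim1/(4q)$, $D_q\sim1/(8q)$ and
$2D_q/F_q\to1$. For $q=2$ we have $144(a_1,a_2,a_3)=(5,-32,27)$, and
\[
144F_2=27\ln3-32\ln2,\qquad
288D_2=\frac56\ln7-\frac{128}3\ln\frac74-\frac{243}2\ln\frac79 .
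\]
The coefficient of $\ln7$ in $D_2$ is not zero. Logarithms of primes are
rationally independent, so $F_2\ne0$ and $2D_2/F_2\ne1$. Thus, for a fixed large
$q$, the vectors $(F_2,D_2)$ and $(F_q,D_q)$ span the plane. We choose one of
these two triads with probability $1/2$, each with its own constant $A$, and
arrive at the first main result.

\begin{theorem}
Let $T>0$ and let $\Pi_0,\eta_0$ be any real numbers. There is a homogeneous
isotropic random initial field, independent of $\nu$, for which the unforced
Navier--Stokes solutions are smooth on $[0,T]$ and have the following properties.
They are bounded and satisfy $|\vv_2-\vv_1|\le Cr^{1/2}|\ln r|^3$ for $r<1/2$,
uniformly in $\nu$, $t$ and the realization. The dissipated energy tends to zero
with $\nu$. Uniformly in $0<t\le T$,
\[
\bar\eta(t)\to\eta_0\quad(\nu\to0),\qquad\qquad
\frac{S(r,t)}{r^2}\to\frac{\Pi_0}{60}\quad(r\to0,\ \nu/r^2\to0).
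\]
\end{theorem}

For $\Pi_0=\eta_0\ne0$ this realizes (\ref{law}) in its original setting, in the
whole range $\sqrt\nu\ll r\ll1$. For $\Pi_0\ne\eta_0$ the law fails, although the
flux is constant over that range. Even its sign can be wrong.

Failure already occurs at $s=1/2$ with no logarithm. Keep $|c|\le c_0$ constant
in (\ref{par}). Then $\ln^3\lambda$ in (\ref{size}) is replaced by $\ln\lambda$,
with constants depending on $c$, and
\[
\av{|\vv_2-\vv_1|^2}\le C\int\lambda^{-2}\min(\lambda^2r^2,1)\,d\lambda\le Cr .
\]
By (\ref{tb}), the limits (\ref{F}) and (\ref{D}) hold up to errors $O(c)$, which
can be made smaller than $|\Pi_0-\eta_0|$. So the condition $s>1/2$ in Theorem 1
is sharp.

Nor does the Kolmogorov spectrum imply the law. With probability $1/2$ replace
the realization by the shear wave $\psi=0$,
$\theta=\lambda^{-1/3}\ln\lambda\;e^{-\nu\lambda^2t}\sin\lambda x_2$, and double
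the constants $A$. These waves have no helicity and no triple correlations. Their
spectrum is proportional to $k^{-5/3}$ for $1\ll k\ll\nu^{-1/2}$, and they
dominate the energy of the dyadic shells there.

\medskip
In this ensemble different scales belong to different realizations. For $\nu=0$
they can all be placed in one flow on the torus $\mathbb R^3/\mathbb Z^3$, and
the time dependence can be prescribed. According to \cite{GKN}, a field has
\emph{generalized helicity} $h$ if two conditions hold:
\begin{enumerate}
\item[(i)] $H_r[K]\to h$ as $r\to0$ for every Schwartz kernel with $\int K=1$;
\item[(ii)] $\sum_{m,m'}|\av{{\cal P}_m\vv\cdot{\cal P}_{m'}\ww}|<\infty$ for
every smooth Littlewood--Paley decomposition $\{{\cal P}_m\}$.
\end{enumerate}
We shall glue together radial vortices with disjoint supports. This device was
used in \cite{CF,EPT,FM} to obtain quasi-periodic and almost periodic Euler
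flows. Here it is used to control the cross-correlation of $\theta$ and $\zeta$.

Identify the plane with $\mathbb C$; a dot denotes the real scalar product. Let
$\chi\ge0$, $\chi\not\equiv0$, be smooth, radial and supported in $|y|<1/8$. Let
$\psi^0$ be smooth, radial, supported in $|y|<1/2$, and equal to $-|y|^2/2$ for
$|y|<1/4$. Put ${\bf e}=(3/4,0)$. A \emph{cell} with centre $x_0$, radius $\ell$
and orientation $\varphi$ is the flow
\begin{equation}\label{cell}
\psi=U\ell\,\chi(y-{\bf e})+\Omega\ell^2\psi^0(y),\qquad
\theta=B\,z(t)\cdot(\nabla\chi)(y),
\end{equation}
where $y=e^{-i\varphi}(x-x_0)/\ell$ and $\dot z=i\Omega z$. The two terms of
$\psi$, which we call the vortex and the rotor, are radial and have disjoint
supports, so $J(\psi,\zeta)=0$. The component $\theta$ is carried by the rigid
rotation in the core of the rotor. Thus (\ref{cell}) solves the Euler equations
exactly, and so does any finite sum of disjoint cells.

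Let $K$ be an even Schwartz function or $K^0$. In both cases
\begin{equation}\label{K}
|\hat K(\xi)|+|\nabla\hat K(\xi)|\le C(1+|\xi|)^{-3},\qquad
\int_{|{\bf y}|>R}|\nabla K|\,d{\bf y}\le CR^{-50}.
\end{equation}
Below, $\hat K$ is restricted to the plane $\xi_3=0$. By Parseval's identity,
$\theta$ and the vortex of the same cell contribute to $H_r[K]$ the amount
\begin{equation}\label{one}
UB\ell\int\hat K\!\left(\frac r\ell e^{i\varphi}\xi\right)\gamma_z(\xi)\,d\xi,
\qquad
\gamma_z=-\frac{(z\cdot\xi)\sin({\bf e}\cdot\xi)}{2\pi^2}\,
|\xi|^2\hat\chi(\xi)^2 .
\end{equation}
Their supports are disjoint, so $\int\gamma_z\,d\xi=0$. Let $\bar K(\rho)$ be the
mean of $\hat K$ over the circle of radius $\rho$, and put
$g(\rho)=\int\bar K(\rho|\xi|)\gamma_1(\xi)\,d\xi$. From (\ref{K}) and
(\ref{fr}),
\begin{equation}\label{g}
|g(\rho)|+|\rho g'(\rho)|\le C\min(\rho,\rho^{-1}),\qquad
\int_0^\infty g(\rho)\frac{d\rho}\rho=\kappa\hat K(0),
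\end{equation}
where $\kappa=-\int\gamma_1\ln|\xi|\,d\xi$ does not depend on $K$. Away from the
origin, the multiplier $-\ln|\xi|$ has the kernel $1/(2\pi|y|^2)$. Integration by
parts therefore gives
\[
\kappa=\frac{16}\pi\iint\chi(y)\chi(y'-{\bf e})\,
\frac{y_1'-y_1}{|y-y'|^6}\,dy\,dy'>0 .
\]

The cells are arranged in generations $n\ge n_0$. Take $\beta=1/2$ or
$\beta=2/3$, and put
\[
\ell_n=e^{-n^{1/3}},\quad d_n=\ln\frac{\ell_n}{\ell_{n+1}},\quad
M_n=\lfloor n^{-43}\ell_n^{-2}\rfloor,\quad U_n=\ell_n^\beta,\quad
B_n=\frac{d_n}{\kappa\,nM_nU_n\ell_n}.
\]
The powers of $n$ are only logarithms of the scale, and we do not optimize them.
For each of the $n$ orientations $\varphi=2\pi k/n$ and each integer $|j|\le n^5$,
generation $n$ contains $M_n$ cells with parameters
$\ell_n,U_n,B_n,\Omega_{nj},z_{nj}(t)$. We require
\begin{equation}\label{req}
|z_{nj}|\le C,\qquad|\Omega_{nj}|\le Cn^5\ell_n^{\beta-1}.
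\end{equation}
Each cell is put at the centre of its own square of side $n^{17}\ell_n$. The
squares of generation $n$ have total area at most $3n^{-3}$. For large $n_0$ they
therefore fit without overlap into the strip $1/(n+1)<x_1<1/n$, $0<x_2<1/10$. In
generation $n$,
\begin{equation}\label{amp}
|\theta|\le Cn^{42}\ell_n^{1-\beta}\max_j|z_{nj}|,\qquad
|\nabla\psi|\le Cn^5\ell_n^\beta,
\end{equation}
and each further derivative costs a factor $\ell_n^{-1}$. We take $n_0$ so large
that $n^{42}\ell_n^{1/3}$ decreases for $n\ge n_0$. The sum of all cells
converges uniformly. It is thus a continuous weak Euler solution, and its energy
is constant.

We claim the following. Suppose that at some instant the sums
$P_n=\sum_jz_{nj}$ are real and converge to $h$. Then, with $L=\ln(1/r)$,
\begin{equation}\label{main}
H_r[K]=\hat K(0)\,h+O\Big(L^{-2}+\sup_{n\ge L^3/8}|P_n-h|\Big).
\end{equation}
The constant depends on the instant only through $\sup|P_n|$.

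To prove this, let $N$ be the last index with $N^{16}\ell_N\ge r$, so that
$N\sim L^3$. We expand $2\av{\theta\,K_r*\zeta}$ over pairs of cells, counting
periodic images as different cells. The pairs are of three kinds.

First, take together all pairs in which both generations exceed $N$. The part of
$\theta$ belonging to these generations is the divergence of a field bounded by
$CN^{42}\ell_{N+1}^{2-\beta}$. The corresponding part of $\psi$ is bounded by
$CN^5\ell_{N+1}^{1+\beta}$. Since $|k|^3|\hat K(rk)|\le Cr^{-3}$, Parseval's
identity bounds the contribution by
\[
CN^{47}(\ell_{N+1}/r)^3\le C/N .
\]

Second, take pairs of different cells whose smaller generation number is
$n\le N$. Their supports are at distance at least $n^{17}\ell_n/4$, and
$n^{17}\ell_n\ge Nr$. We move one derivative from $\zeta$ to $K_r$. By (\ref{K})
and (\ref{amp}), all these pairs together contribute at most
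\[
Cn^{47}\,\frac{\ell_n}r\left(\frac r{n^{17}\ell_n}\right)^{50}\le CN^{-2}.
\]
The sum over $n\le N$ is again $O(1/N)$.

Third, take each cell of a generation $n\le N$ with itself. The contribution of
its rotor is linear in $e^{i\varphi}z_{nj}$ and cancels in the sum over
orientations. The contribution (\ref{one}) of its vortex is linear in $z$, so the
sum over $j$ replaces $\gamma_z$ by $P_n\gamma_1$. By (\ref{K}), the mean of
$\hat K(e^{i\varphi}\xi)$ over the $n$ orientations differs from $\bar K(|\xi|)$
by at most $Cn^{-1}\min(|\xi|,|\xi|^{-1})$. With $\rho_n=r/\ell_n$, the choice of
$B_n$ now gives
\[
H_r[K]=\frac1\kappa\sum_{n_0\le n\le N}d_nP_n
\left[g(\rho_n)+O\!\left(n^{-1}\min(\rho_n,\rho_n^{-1})\right)\right]+O(1/N).
\]
This is a Riemann sum in $\ln\rho$ with steps $d_n$. By (\ref{g}), the terms with
$\rho_n<\sqrt r$ contribute $O(\sqrt r)$. In all the other terms $n\ge L^3/8$, so
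$d_n=O(L^{-2})$. Replacing $P_n$ by $h$ and the sum by the integral then makes the
error shown in (\ref{main}). The omitted ends of the integral are $O(\sqrt r)$ and
$O(N^{-16})$, because $\rho_{N+1}>N^{16}$. The value of the full integral is given
in (\ref{g}), and (\ref{main}) follows.

The function $\psi$ does not depend on time, and $\theta$ is linear in the
$z_{nj}$. So if the $\dot z_{nj}$ are bounded, (\ref{main}) also applies to
$dH_r[K]/dt$, with $\dot P_n$ in place of $P_n$.

Now let $h(t)$ be a smooth function on $[0,T]$. Extend it smoothly with period
$2T$, so that $h=\sum h_je^{i\pi jt/T}$, and choose
\[
\beta=\tfrac12,\qquad\Omega_{nj}=\pi j/T,\qquad z_{nj}=h_je^{i\pi jt/T}.
\]
Then (\ref{req}) holds, the $\dot z_{nj}$ are bounded, and $P_n=h+O(1/n)$,
$\dot P_n=\dot h+O(1/n)$ uniformly in $t$. Formula (\ref{main}) gives (i), and
together with (\ref{kh}) it gives $\Pi=-\dot h+O(L^{-2})$.

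In (ii), only boundedly many differences $m'-m$ give nonzero terms. For a fixed
difference and large $m$, the term equals $H_{2^{-m}}[K]$ with a fixed Schwartz
kernel for which $\hat K(0)=0$. By (\ref{main}) it is $O(m^{-2})$, so (ii) holds.
Finally, by (\ref{amp}) and the disjointness of the cells, the series over
generations converges in $C^\alpha$ for every $\alpha<1/2$. We have proved the
second main result.

\begin{theorem}
For every smooth function $h$ on $[0,T]$ there is a periodic weak solution of the
unforced Euler equations which is bounded in $C^\alpha$ for every $\alpha<1/2$,
has constant energy, and has generalized helicity $h(t)$. Uniformly in
$0\le t\le T$,
\[
S(r,t)=-\frac{\dot h(t)}{60}\,r^2+O\!\left(\frac{r^2}{\ln^2r}\right)
\qquad(r\to0).
\]
\end{theorem}

No average over time or over an ensemble is involved here. A random translation
and rotation make the flow homogeneous and isotropic without changing $S$. The
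solution is a limit in $C^\alpha$ of smooth Euler solutions, and among such limits
the exponent $1/2$ is optimal. Indeed, for $\alpha>1/2$ convergence in $C^\alpha$
implies convergence in $H^{1/2}$, so the limit conserves helicity.

Below Onsager's exponent the energy can be prescribed as well. Theorem 1.7 of
\cite{EPP}, applied to the zero subsolution, gives the following: for any ball,
any $\alpha<1/3$ and any smooth positive function on $[0,T]$, there is a
$C^\alpha$ weak Euler solution $\vv^*$, supported in the closed ball, with
$\int|\vv^*|^2$ equal to that function. Take a small ball centred at
$(\frac14,\frac14,\frac14)$, and add $\vv^*({\bf x})-\vv^*(-{\bf x})$ to our flow.
The three supports are disjoint, so the sum is a solution. The added field is odd
and its curl is even, so its own $H_r[K]$ vanishes. The cross terms decay faster
than any power of $r$, and for $K^0$ they vanish at small $r$. The energy of the
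cells tends to zero as $n_0\to\infty$. Thus \emph{any smooth positive energy and
any smooth generalized helicity are attained by a $C^\alpha$ solution,
$\alpha<1/3$, which obeys the relation of Theorem 3}. This is the H\"older
counterpart of the theorem of \cite{GKN}.

It remains to consider the exponents between $1/2$ and $2/3$. Given $\Pi_0$, take
$\beta=2/3$, $\Omega_{nj}=j\ell_n^{-1/3}$, $z_{n0}=0$, and for $j\ne0$
\[
z_{nj}=\Pi_0\left(1-\frac{|j|}{n^5}\right)\frac{e^{i\Omega_{nj}t}}{i\Omega_{nj}} .
\]
Now $|z_{nj}|\le|\Pi_0|\ell_n^{1/3}$, so by (\ref{amp}) the series converges in
$C^\alpha$ for every $\alpha<2/3$. Each cell has zero helicity, and hence so has
the sum. The $\dot z_{nj}$ are bounded, and their sum contains the Fej\'er kernel:
\[
\dot P_n=-\Pi_0+\Pi_0\,\frac{\sin^2(n^5\Omega_{n1}t/2)}{n^5\sin^2(\Omega_{n1}t/2)} .
\]
The fraction is at most $1/n$ unless $|\sin(\Omega_{n1}t/2)|<n^{-2}$. This happens
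on a subset of $[0,T]$ of measure $O(n^{-2})$. By the Borel--Cantelli lemma,
$\dot P_n\to-\Pi_0$ for almost every $t$, and (\ref{main}) and (\ref{kh}) give the
last result.

\begin{theorem}
For every real $\Pi_0$ there is a periodic weak solution of the unforced Euler
equations, bounded in $C^\alpha$ for every $\alpha<2/3$, whose helicity is
identically zero and for which $S(r,t)/r^2\to\Pi_0/60$ as $r\to0$ at almost every
$t$.
\end{theorem}

Thus the exponent $2/3$ of \cite{CCFS} is sharp for the instantaneous flux of
actual unforced solutions. The flux is compensated by rare bursts of the opposite
sign, which only a time average, as in Theorem 1, detects.

In conclusion we note the limits of these results. The flows are special exact
solutions, and the ensemble of Theorem 2 is not ergodic. They decide what follows
from the equations, the symmetries and a bound on the spectrum. They do not show
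that (\ref{law}) fails in developed turbulence. In Theorem 3 every finite set of
cells has zero helicity, and $h$ changes because the compensating helicity is
carried off to infinitely small scales. We do not obtain a change of the classical
helicity of a solution in $H^{1/2}$, nor a $k^{-7/3}$ cascade with nonzero
time-averaged flux.

\end{document}
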